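\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\hook}{\upharpoonright}
\newcommand{\Me}{\mathcal M}
\newcommand{\Null}{\mathcal N}
\newcommand{\Kb}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\baire}{\omega^\omega}
\newcommand{\mfb}{\mathfrak b}
\newcommand{\mfd}{\mathfrak d}
\newcommand{\mfc}{\mathfrak c}
\newcommand{\triv}{{\{\emptyset\}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
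\newcommand{\Am}{\mathbb A}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\loss}{loss}

\begin{document}

\title{Completing the Higher Dimensional Cicho\'n Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which inequalities between two of the eighteen higher dimensional cardinal characteristics for sets of functions $f:\baire\to\baire$ are provable in $\ZFC$. The one inequality between bounding numbers left undecided by Brendle and Switzer turns out to be a theorem. Relative to a supercompact cardinal no further inequality is provable, and this conclusion requires at least an inaccessible. We also prove their conjecture on the dominating numbers. Along the way we obtain the consistency of $\cov(\Me_\kappa)<\mfb_\kappa=\mfd_\kappa<\non(\Me_\kappa)$ for an inaccessible $\kappa$, and ccc models of $\cov(\Me)=\aleph_1<\mfb=\non(\Null)=\mfc$ with arbitrarily large continuum.
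\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sw} Switzer lifted the relations behind Cicho\'n's diagram from reals to functions on the reals, obtaining nine bounding and nine dominating numbers. Brendle and Switzer \cite{BS} then showed that the known inequalities between the bounding numbers are the only provable ones, apart from one case which they could not decide. They also asked whether a bounding number can exceed a dominating number. In this paper we settle the exceptional case and extend the classification to all eighteen cardinals. We begin with the definitions.

For a relation $R\subseteq X\times Y$, let $\mfb(R)$ be the least size of a set $A\subseteq X$ such that no $y\in Y$ satisfies $xRy$ for all $x\in A$. Let $\mfd(R)$ be the least size of a set $D\subseteq Y$ such that every $x\in X$ satisfies $xRy$ for some $y\in D$. Throughout, $R$ is eventual domination $\leq^*$, eventual difference $\neq^*$, or eventual capture $\in^*$ of a real by a slalom $s$ with $|s(n)|\leq n$. Their bounding numbers are $\mfb$, $\non(\Me)$ and $\add(\Null)$ respectively, see \cite{BJ}. The letter $\I$ stands for the null ideal $\Null$, the meager ideal $\Me$, or the ideal $\Kb$ generated by the $\sigma$-compact subsets of $\baire$. Recall that $\non(\Kb)=\mfb$ and $\cov(\Kb)=\cof(\Kb)=\mfd$.

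\begin{definition}
Let $f:\baire\to\baire$, and let $g$ be a function on $\baire$ whose values are reals, or slaloms if $R$ is $\in^*$. We write $fR_\I g$ if $f(x)Rg(x)$ for all $x$ outside a set in $\I$, and $fR_\triv g$ if this holds for all $x$.
\end{definition}

The inequalities known so far are the following.

\begin{theorem}[\cite{Sw}; Section 5 of \cite{BS}]\label{known}
For all $R$ and $\I$:
\begin{enumerate}
\item $\mfb(\in^*_\I)\leq\mfb(\leq^*_\I)\leq\mfb(\neq^*_\I)$ and $\mfb(R_\Kb)\leq\mfb(R_\Me)$;
\item $\mfd(R_\I)=\mfd(R_\triv)>\mfc$ and $\mfd(\neq^*_\I)\leq\mfd(\leq^*_\I)\leq\mfd(\in^*_\I)$;
\item $\mfb(\in^*_\I)\leq\mfd(\neq^*_\I)$, $\mfb(\leq^*_\I)\leq\mfd(\leq^*_\I)$ and $\mfb(\neq^*_\I)\leq\mfd(\in^*_\I)$.
\end{enumerate}
\end{theorem}

By \cite[Main Theorem 1.1]{BS}, an inequality between bounding numbers which does not follow from (1) is consistently false, except perhaps for $\mfb(\in^*_\Kb)\leq\mfb(\neq^*_\Null)$. Our first result answers \cite[Question 1]{BS} by showing that this is a true exception.

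\begin{maintheorem}\label{mainA}
$\ZFC$ proves $\mfb(\in^*_\Kb)\leq\mfb(\neq^*_\Null)$.
\end{maintheorem}

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=2.6,yscale=1.3]
\draw (0,0) node (a0) {$\mfd(\neq^*_\Me)$} (0,1) node (a1) {$\mfd(\leq^*_\Me)$} (0,2) node (a2) {$\mfd(\in^*_\Me)$}
(1,0) node (m0) {$\mfb(\in^*_\Me)$} (1,1) node (m1) {$\mfb(\leq^*_\Me)$} (1,2) node (m2) {$\mfb(\neq^*_\Me)$}
(2,0) node (k0) {$\mfb(\in^*_\Kb)$} (2,1) node (k1) {$\mfb(\leq^*_\Kb)$} (2,2) node (k2) {$\mfb(\neq^*_\Kb)$}
(3,0) node (n0) {$\mfb(\in^*_\Null)$} (3,1) node (n1) {$\mfb(\leq^*_\Null)$} (3,2) node (n2) {$\mfb(\neq^*_\Null)$}
(4,0) node (d0) {$\mfd(\neq^*_\Null)$} (4,1) node (d1) {$\mfd(\leq^*_\Null)$} (4,2) node (d2) {$\mfd(\in^*_\Null)$};
\foreach \x in {a,m,k,n,d} {\draw[->] (\x0) -- (\x1); \draw[->] (\x1) -- (\x2);}
\foreach \y in {0,1,2} {\draw[->] (k\y) -- (m\y); \draw[->] (m\y) -- (a\y); \draw[->] (n\y) -- (d\y);}
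\draw[->,very thick] (k0) -- (n2);
\end{tikzpicture}
\caption{The completed diagram. The outer columns are equal, and the thick arrow is new.}
\end{figure}

Our second result says that no other arrow is missing. In particular it answers \cite[Question 7]{BS}.

\begin{maintheorem}\label{mainB}
Assume that the existence of a supercompact cardinal is consistent. Then it is consistent that, for all three ideals $\I$ at once,
\[\mfc^+=\mfd(\neq^*_\I)<\mfb(\leq^*_\I)=\mfd(\leq^*_\I)<\mfb(\neq^*_\I)=2^{\mfc}.\]
Consequently, an inequality $\mathfrak x\leq\mathfrak y$ between two of the eighteen cardinals is provable in $\ZFC$ if and only if it follows by transitivity from Theorem \ref{known} and Main Theorem \ref{mainA}.
\end{maintheorem}

Some large cardinal assumption is necessary: by Theorem \ref{necessary}, the first strict inequality implies that $\mfc$ is weakly inaccessible.

The model is built in two steps, both of independent interest. The first is a Radin extension in which $\kappa$ is inaccessible and $\cov(\Me_\kappa)<\mfb_\kappa=\mfd_\kappa<\non(\Me_\kappa)$. Here $\mfb_\kappa$ and $\mfd_\kappa$ refer to domination in $\kappa^\kappa$ modulo bounded sets, and $\Me_\kappa$ is the $\kappa$-meager ideal. The closest earlier result we know is Shelah's model of $\cov(\Me_\kappa)<\mfd_\kappa$ \cite{Sh20}, the only such ``horizontal'' separation with $\kappa^{<\kappa}=\kappa$ recorded in the survey \cite{vdV}. The second step is a ccc forcing which makes $\mfb=\non(\Null)=\mfc=\kappa$ and adds a strong witness for $\cov(\Me)=\aleph_1$. Creature forcing can make $\non(\Me)$ and $\non(\Null)$ large while keeping $\cov(\Me)$ small \cite{FGKS}, but in those models $\mfd=\aleph_1$.

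For regular $\mu\leq\lambda$, let $\mfd^\lambda_\mu$ be the cofinality of $\mu^\lambda$ under the pointwise order. By \cite[Proposition 12]{Br} this agrees with the definition used in \cite{BS}. Brendle and Switzer proved that $\mfd(\leq^*_\I)=\mfd^{\mfc}_{\mfb}$ if $\mfb=\mfd$ or $\mfc<\mfb^{+\omega}$, and conjectured that no hypothesis is needed. We confirm this.

\begin{maintheorem}\label{mainC}
$\ZFC$ proves $\mfd(\leq^*_\I)=\mfd^{\mfc}_{\mfb}$ and $\mfd(\in^*_\I)=\mfd^{\mfc}_{\add(\Null)}$.
\end{maintheorem}

The analogue for $\neq^*$ fails in the model of Main Theorem \ref{mainB}, so \cite[Question 5]{BS} is answered as well. We will use the following results.

\begin{fact}[Lemmas 1.4, 3.2 and 2.2 of \cite{BS}]\label{tools}
For all $R$ and $\I$:
\begin{enumerate}
\item $\mfb(R)\leq\mfb(R_\I)$, with equality if $\mfb(R)<\cov(\I)$;
\item if $\mfb(R)=\non(\I)=\mfc$ is regular, then $\mfb_{\mfc}\leq\mfb(R_\I)$ and $\mfd(R_\I)\leq\mfd_{\mfc}$.
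\end{enumerate}
\end{fact}

Sections 2 and 3 contain the $\ZFC$ results, including Main Theorems \ref{mainA} and \ref{mainC}. Section 4 treats the Radin extension and Section 5 the ccc forcing. In Section 6 we combine them to prove Main Theorem \ref{mainB}, and we compute the one bounding number whose value in the Laver model was left open in \cite{BS}. Section 7 lists the remaining questions.

\section{$\ZFC$ Results for the Bounding Numbers}

In this section we prove Main Theorem \ref{mainA} and show that Main Theorem \ref{mainB} needs an inaccessible. Both rest on the following ladder argument, which may well be folklore. Between ordinal valued functions, $\leq$ is the pointwise order.

\begin{lemma}\label{ladder}
Let $\mu\leq\lambda$ be infinite cardinals with $\mu$ regular. There are $s_\alpha\in\mu^\lambda$, $\alpha<\lambda$, such that $|\{\alpha\mid s_\alpha\leq g\}|<\mu$ for every $g\in\mu^\lambda$.
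\end{lemma}

\begin{proof}
It suffices to define the functions on the set of $\delta\leq\lambda$ of cofinality $\mu$. For each such $\delta$ fix a cofinal $C_\delta\subseteq\delta$ of order type $\mu$. Put $s_\alpha(\delta)=\otp(C_\delta\cap\alpha)$ if $\alpha<\delta$, and $s_\alpha(\delta)=0$ otherwise. If $A\subseteq\lambda$ has order type $\mu$ and $\delta=\sup A$, then $\{s_\alpha(\delta)\mid\alpha\in A\}$ is unbounded in $\mu$.
\end{proof}

\begin{lemma}\label{calibre}
Let $\theta>\cof(\I)$ be regular. Suppose there are functions $s_\alpha:\mfc\to\mfb$, $\alpha<\theta$, such that $|\{\alpha\mid s_\alpha\leq g\}|<\theta$ for every $g:\mfc\to\mfb$. Then $\mfb(\leq^*_\I)\leq\theta$.
\end{lemma}

\begin{proof}
Fix a base $\{B_i\mid i<\cof(\I)\}$ of $\I$ and an unbounded $\leq^*$-increasing sequence $\langle z_\xi\mid\xi<\mfb\rangle$ of reals. Since $\cof(\I)\leq\mfc$ and each $\baire\setminus B_i$ has size $\mfc$, we can choose pairwise distinct reals $x_{i,\nu}\notin B_i$ for $i<\cof(\I)$ and $\nu<\mfc$. Let $f_\alpha(x_{i,\nu})=z_{s_\alpha(\nu)}$, and define $f_\alpha$ arbitrarily elsewhere.

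Suppose $f_\alpha\leq^*_\I f$ for all $\alpha<\theta$. There is an $i$ such that, for $\theta$ many $\alpha$, we have $f_\alpha(x)\leq^*f(x)$ for all $x\notin B_i$. For these $\alpha$ and all $\nu$,
\[s_\alpha(\nu)\leq\sup\{\xi\mid z_\xi\leq^*f(x_{i,\nu})\}<\mfb.\]
This contradicts the hypothesis.
\end{proof}

\begin{proposition}\label{upper}
\begin{enumerate}
\item If $\mfd<\mfc$ then $\mfb(\leq^*_\Kb)\leq\mfd^+$.
\item If $\mfb=\mfc$ then $\mfb(\leq^*_\I)\leq\mfb_{\mfc}$.
\item If $\mfb<\mfc$ then $\mfb(\leq^*_\I)\leq\mfc^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we apply Lemma \ref{calibre}. Let $s_\alpha$, $\alpha<\mfc$, be given by Lemma \ref{ladder} with $\mu=\mfb$ and $\lambda=\mfc$. For (1) use the first $\mfd^+$ of them. For (2) use an unbounded $\leq^*$-increasing sequence in $\mfc^{\mfc}$ of length $\mfb_{\mfc}$, which is a regular cardinal above $\mfc$.

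For (3) we first find $h_\alpha:\mfc\to\mfc$, $\alpha<\mfc^+$, such that any $\mfc^+$ of them take at least $\mfb$ different values at some point. If $\mfc$ is regular, take a sequence which is strictly increasing modulo bounded sets. Any $\mfb$ of its members are pairwise different at all large arguments. If $\mfc$ is singular, Shelah's scale theorem \cite[Chapter II]{Sh94} gives regular cardinals $\lambda_i\in(\mfb,\mfc)$, $i<\cf(\mfc)$, and a sequence of length $\mfc^+$ which is increasing and cofinal in $\prod_i\lambda_i$ modulo bounded sets. The values of any $\mfc^+$ of its members are cofinal in $\lambda_i$ for some $i$. Extend these functions to $\mfc$ by $0$.

Now put $t_\alpha(\nu,\delta)=s_{h_\alpha(\nu)}(\delta)$ for $\nu,\delta<\mfc$. If $t_\alpha\leq g$ for all $\alpha\in A$, then $\{h_\alpha(\nu)\mid\alpha\in A\}$ has size less than $\mfb$ for every $\nu$. Hence $|A|\leq\mfc$, and Lemma \ref{calibre} applies to the $t_\alpha$.
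\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mainA}]
Let $\mu=\add(\Null)$. If $\mu<\mfd$, Fact \ref{tools}(1) gives
\[\mfb(\in^*_\Kb)=\mu\leq\non(\Me)\leq\mfb(\neq^*_\Null),\]
as was noted in \cite{BS}. If $\mu=\mfc$, Proposition \ref{upper}(2) and Fact \ref{tools}(2) give
\[\mfb(\in^*_\Kb)\leq\mfb(\leq^*_\Kb)\leq\mfb_{\mfc}\leq\mfb(\neq^*_\Null).\]

Finally suppose $\mu=\mfd<\mfc$. By Proposition \ref{upper}(1) it suffices to show that $\mfb(\neq^*_\Null)>\mu$. This is clear if $\non(\Me)>\mu$. Otherwise $\add(\Null)=\cov(\Null)=\non(\Me)=\mu$, so $\baire$ is an increasing union of null sets $N_\xi$, $\xi<\mu$. Given functions $f_\xi$, $\xi<\mu$, let $g(x)$ be eventually different from the fewer than $\mu$ reals $f_\xi(x)$ with $x\notin N_\xi$. Then $f_\xi\neq^*_\Null g$ for all $\xi$.
\end{proof}

The next proof uses the special behavior of eventual difference at successor cardinals, in the spirit of \cite{Hy}.

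\begin{theorem}\label{necessary}
If $\mfd(\neq^*_\I)<\mfb(\leq^*_\I)$, then $\mfb=\mfc$ and $\mfc$ is weakly inaccessible.
\end{theorem}

\begin{proof}
Since $\mfd(\neq^*_\I)\geq\mfc^+$, Proposition \ref{upper} shows that $\mfb=\mfc$ and $\mfd(\neq^*_\triv)<\mfb_{\mfc}$. In particular $\mfc$ is regular. Suppose $\mfc=\mu^+$. Identifying $\baire$ with $\mfc$, we get a contradiction by showing that for every $F\subseteq\mfc^{\mfc}$ of size less than $\mfb_{\mfc}$, some $g$ agrees somewhere with each $f\in F$.

Let $h>0$ be eventually strictly above each member of $F$, and fix surjections $\pi_\nu:\mu\to h(\nu)$. For each $f\in F$ there is $\beta_f<\mu$ such that $A_f=\{\nu\mid f(\nu)=\pi_\nu(\beta_f)\}$ is unbounded. By bounding the functions $\nu\mapsto\min(A_f\setminus\nu)$, we find a partition of $\mfc$ into intervals $J_i$, $i<\mfc$, such that each $A_f$ meets $J_i$ for all large $i$. Let $\beta:\mfc\to\mu$ take every value unboundedly often, and put $g(\nu)=\pi_\nu(\beta(i))$ for $\nu\in J_i$. If $i$ is large and $\beta(i)=\beta_f$, then $g$ and $f$ agree on the nonempty set $A_f\cap J_i$.
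\end{proof}

\section{$\ZFC$ Results for the Dominating Numbers}

Lemma \ref{ladder} also yields the upper bound that was missing in \cite{BS}.

\begin{lemma}\label{dupper}
If $\mu\leq\mfb(R)$ is an infinite regular cardinal, then $\mfd(R_\triv)\leq\mfd^{\mfc}_\mu$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{ladder} with $\lambda=\mfc$, and index the resulting functions as $s_y$, $y\in\baire$. For $g:\baire\times\mfc\to\mu$ and $x\in\baire$, let $g'(x)$ be an $R$-bound for the fewer than $\mu$ reals $y$ with $s_y\leq g(x,\cdot)$. If $g$ is above the function $(x,\delta)\mapsto s_{f(x)}(\delta)$, then $fR_\triv g'$. So $g\mapsto g'$ sends a cofinal family to a dominating family.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mainC}]
Let $R$ be $\leq^*$ or $\in^*$, so that $\mu=\mfb(R)$ is regular. By Lemma \ref{dupper} it remains to show that $\mfd^{\mfc}_\mu\leq\mfd(R_\triv)$. Here we follow \cite[Lemma 5.6]{BS}.

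There are reals $z_\xi$, $\xi<\mu$, such that $\{\xi\mid z_\xi Ry\}$ is bounded in $\mu$ for every $y$. For $\leq^*$, take an unbounded increasing sequence. For $\in^*$, use Bartoszy\'nski's theorem \cite[Section 2.3]{BJ} that one can assign a real $\varphi(A)$ to each null set $A$, and a null set $\varphi^*(s)$ to each slalom $s$, so that $\varphi(A)\in^*s$ implies $A\subseteq\varphi^*(s)$. Apply $\varphi$ to an increasing sequence of $\mu$ null sets whose union is not null.

If $D$ is $R_\triv$-dominating, then the functions $x\mapsto\sup\{\xi\mid z_\xi Rg(x)\}$, $g\in D$, are cofinal among the functions $h:\baire\to\mu$. Indeed, given $h$, take $g\in D$ which bounds $x\mapsto z_{h(x)}$.
\end{proof}

\section{Radin Forcing and Generalized Baire Space}

In this section we prepare the combinatorics at the cardinal which will become the continuum.

\begin{theorem}\label{radin}
Let $\kappa$ be supercompact and let $\theta$ be regular with $\kappa<\theta\leq2^\kappa$. There is a $\kappa^+$-cc extension, preserving the value of $2^\kappa$, in which $\kappa$ is inaccessible and the following hold.
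\begin{enumerate}
\item There is a $\leq^*$-increasing dominating sequence of length $\theta$ in $\kappa^\kappa$. Hence $\mfb_\kappa=\mfd_\kappa=\theta$.
\item There are an unbounded set $O\subseteq\kappa\setminus\omega$ and functions $h_x:O\to\kappa$, indexed by a set of size $2^\kappa$, with the following property. If $S(\alpha)\subseteq\kappa$ and $|S(\alpha)|\leq|\alpha|$ for $\alpha\in O$, then for all but at most $\kappa$ many $x$ we have $h_x(\alpha)\notin S(\alpha)$ for all large $\alpha\in O$.
\end{enumerate}
\end{theorem}

The proof of (2) adapts Woodin's argument for the failure of $\diamondsuit_\kappa$ in Radin extensions. The proof of (1) refines the usual argument that $\kappa$ stays regular. For both ideas see Ben-Neria \cite{BN}.

Fix $j:V\to M$ with critical point $\kappa$ and $M$ closed under $2^\kappa$-sequences. Let $\vec U=\langle\kappa\rangle^\frown\langle U_\tau\mid\tau<\theta\rangle$ be the derived measure sequence, so that
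\[U_\tau=\{A\subseteq V_\kappa\mid\vec U\hook\tau\in j(A)\},\qquad\vec U\hook\tau=\langle\kappa\rangle^\frown\langle U_\sigma\mid\sigma<\tau\rangle.\]
For a measure sequence $u$, write $\kappa(u)$ for its first term, which we take to be inaccessible, $\ell(u)$ for the length of its sequence of measures, and $\bigcap u$ for their intersection. If $\ell(u)=0$, put $\bigcap u=\{\emptyset\}$.

A condition in the Radin forcing $\RR(\vec U)$ is a pair $(s,A)$, where $A\in\bigcap\vec U$ and the \emph{lower part} $s\in V_\kappa$ is a finite sequence of pairs $(u,a)$ with $a\in\bigcap u$. The part of $s$ preceding $(u,a)$ lies in $V_{\kappa(u)}$, and $\kappa(s)$ denotes the last $\kappa(u)$, or $0$ if $s$ is empty. A condition is strengthened by shrinking its sets and by inserting pairs $(u,a)$, where $u$ and the members of $a$ come from the next set to the right. We tacitly remove from each set the members which do not lie above the preceding pairs. We need these standard facts, see \cite[Section 5]{Gi} or \cite[Section 1.1]{BN}.

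\begin{fact}\label{radinfacts}
Let $G\subseteq\RR(\vec U)$ be generic, and let $\Gamma$ be the set of measure sequences occurring in lower parts of members of $G$, ordered by $\kappa(u)$.
\begin{enumerate}
\item Conditions with the same lower part are compatible. The forcing is $\kappa^+$-cc and has size $2^\kappa$. Since $\cf(\theta)>\kappa$, the cardinal $\kappa$ remains inaccessible.
\item (Prikry property) Any statement can be decided by shrinking the sets of a given condition.
\item If $A_z\in\bigcap\vec U$ for $z\in V_\kappa$, then the diagonal intersection $\{u\mid u\in A_z\text{ for all }z\in V_{\kappa(u)}\}$ is in $\bigcap\vec U$.
\item Each member of $\bigcap\vec U$ contains a final segment of $\Gamma$, and each member of any $U_\tau$ meets $\Gamma$ cofinally. The set $\{\kappa(u)\mid u\in\Gamma\}$ is club in $\kappa$.
\item If $u\in\Gamma$ and $\ell(u)>0$, then the initial segments ending at $u$ of conditions in $G$ form a $V$-generic filter on $\RR(u)$.
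\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{radin}]
We show that $V[G]$ is as required, starting with (2). Let $O=\{\kappa(u)\mid u\in\Gamma,\ \ell(u)=0\}$. Fix in $V$ a bijection $\pi:V_\kappa\to\kappa$, and put $h_x(\alpha)=\pi(x\cap\alpha)$ for $x\in\mathcal P(\kappa)^V$. Given $S\in V[G]$, let $\dot g$ name a function $g:\kappa\times\kappa\to\kappa$ with $S(\alpha)\subseteq\{g(\alpha,\nu)\mid\nu<\alpha\}$.

Work in $V$. Consider triples $(s,\nu,y)$ such that $s$ ends with the measure sequence $\langle\alpha\rangle$ of length $0$, $\nu<\alpha$ and $y\subseteq\alpha$. Whenever possible, choose $A_{s,\nu,y}$ so that $(s,A_{s,\nu,y})$ decides ``$\dot g(\alpha,\nu)=\pi(y)$''. Let $A^*$ be the diagonal intersection of these sets. Let $S^*(\alpha)$ be the set of $y$ for which the decision is positive for some $s$ and $\nu$. Each pair $(s,\nu)$ contributes at most one $y$, so $|S^*(\alpha)|\leq\alpha$.

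Take $(s_0,A_0)\in G$ with $A_0\subseteq A^*$. Suppose that $\alpha\in O$ is above $\kappa(s_0)$ and that $g(\alpha,\nu)=\pi(y)$, where $\nu<\alpha$ and $y\subseteq\alpha$. This is forced by some $(s^\frown t,B)\leq(s_0,A_0)$ in which $s$ ends with $\langle\alpha\rangle$. By the Prikry property we can shrink the sets of $s$ to get $s'$ for which $A_{s',\nu,y}$ is defined. Everything in $t$ and $B$ comes from $A^*$ and lies above $\alpha$, so $(s'^\frown t,B)$ extends both $(s^\frown t,B)$ and $(s',A_{s',\nu,y})$. Hence $y\in S^*(\alpha)$.

The set $j(S^*)(\kappa)$ has size at most $\kappa$. If $x$ is not in it, then
\[\{u\mid\ell(u)>0\text{ or }x\cap\kappa(u)\notin S^*(\kappa(u))\}\in\textstyle\bigcap\vec U.\]
So for all large $\alpha\in O$ we have $x\cap\alpha\notin S^*(\alpha)$, and therefore $h_x(\alpha)\notin S(\alpha)$. This proves (2).

For (1), fix in $V$ a well-order $\prec$ of $V_\kappa$. For $\tau<\theta\leq2^\kappa$, let $x_\tau$ be the $\tau$th subset of $\kappa$ in the order $j(\prec)$, and put
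\[B_\tau=\{u\mid\ell(u)\geq\otp(\{y\subseteq\kappa(u)\mid y\prec x_\tau\cap\kappa(u)\},\prec)\}.\]
Then $B_\tau\in U_\sigma$ if and only if $\sigma\geq\tau$. In $V[G]$ let $f_\tau(\nu)$ be the least $\kappa(u)>\nu$ with $u\in\Gamma\cap B_\tau$. By Fact \ref{radinfacts}(4) this is well defined, and $f_\tau\leq^*f_\sigma$ for $\tau<\sigma$. We show that these functions form a dominating family.

Let $\dot f$ name a member $f$ of $\kappa^\kappa$, and work in $V$. For $\nu<\kappa$, let $D_\nu$ be the set of lower parts $s$ such that $\nu<\kappa(s)$ and some condition $(s,A_{s,\nu})$ forces $\dot f(\nu)<\kappa(s)$. Every condition has an extension with lower part in $D_\nu$, and $D_\nu$ is closed under shrinking the sets of a lower part.

Let $E_\nu$ be the closure of $D_\nu$ under the following rule: add $s$ if, for some $\tau<\theta$, the set of $u$ such that some $s^\frown(u,a)$ has already been added is in $U_\tau$. The \emph{rank} of $s$ is the stage of this transfinite process at which it is added. Choose a witness $\tau$ for each $s\in E_\nu\setminus D_\nu$. There are only $\kappa$ pairs $(s,\nu)$, so some nonzero $\tau^*<\theta$ is above all the witnesses.

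\begin{claim}
If $\tau^*\leq\sigma<\theta$ and $\nu<\kappa$, then the conditions with lower part in $D_\nu$ are dense in $\RR(\vec U\hook\sigma)$.
\end{claim}

\begin{proof}[Proof of Claim]
For $s\notin E_\nu$, the set of $u$ such that no $s^\frown(u,a)$ is in $E_\nu$ belongs to $\bigcap\vec U$. Let $A'$ be the diagonal intersection of these sets. Given $(s,A)\in\RR(\vec U\hook\sigma)$, extend $(s,A')$ in $\RR(\vec U)$ to a condition with lower part $s'^\frown t\in D_\nu$, where $\kappa(s')=\kappa(s)$. Then $s'\in E_\nu$, since otherwise induction along $t$ would give $s'^\frown t\notin E_\nu$.

If $s'\notin D_\nu$, let $\tau<\sigma$ be its witness. For $U_\tau$-almost all $u$ we have $u\in A$, we have $A\cap V_{\kappa(u)}\in\bigcap u$ if $\ell(u)>0$, and some $s'^\frown(u,a)$ has smaller rank than $s'$. Append such a pair and repeat. After finitely many steps we reach $D_\nu$. Intersecting the appended sets $a$ with $A$ gives the lower part of the required extension of $(s,A)$.
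\end{proof}

Let $Y$ be the set of $u$ with $\ell(u)>0$ such that, for all $\nu<\kappa(u)$, the conditions with lower part in $D_\nu$ are dense in $\RR(u)$. Since $j(D_\nu)\cap V_\kappa=D_\nu$, the Claim gives $Y\in U_\sigma$ for all $\sigma\geq\tau^*$. So all large members of $\Gamma\cap B_{\tau^*}$ are in $Y$.

Take $(s_0,A_0)\in G$ with $A_0$ contained in the diagonal intersection of the sets $A_{s,\nu}$. Suppose $u\in\Gamma\cap Y$ and $\kappa(s_0)<\nu<\kappa(u)$. By Fact \ref{radinfacts}(5), some condition in $G$ begins with $s^\frown(u,a)$ for an $s\in D_\nu$. In a common extension of this condition and $(s_0,A_0)$, everything above $s$ comes from $A_0$ and hence from $A_{s,\nu}$. Thus $(s,A_{s,\nu})\in G$, and $f(\nu)<\kappa(s)<\kappa(u)$. It follows that $f\leq^*f_{\tau^*}$.
\end{proof}

\begin{corollary}
In this model $\cov(\Me_\kappa)=\kappa^+$, $\mfb_\kappa=\mfd_\kappa=\theta$ and $\non(\Me_\kappa)=2^\kappa$.
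\end{corollary}

\begin{proof}
For inaccessible $\kappa$, the cardinals $\cov(\Me_\kappa)$ and $\non(\Me_\kappa)$ are the dominating and bounding numbers of eventual difference on $\kappa^\kappa$. This is due to Landver and to Blass, Hyttinen and Zhang, see \cite[Section 2]{vdV}. Identify $O$ with $\kappa$. By (2), each function is eventually different from all but $\kappa$ many $h_x$.
\end{proof}

\section{A ccc Forcing for Large $\mfb$ and $\non(\Null)$}

To transfer Theorem \ref{radin} to the reals we need the following result, which uses no large cardinals.

\begin{theorem}\label{ccc}
Let $\kappa=\kappa^{\aleph_0}$ be regular. There is a ccc forcing of size $\kappa$ which forces $\mfb=\non(\Null)=\mfc=\kappa$ and adds reals $r_\alpha$, $\alpha<\kappa$, such that every real of the extension is eventually different from $r_\alpha$ for all but countably many $\alpha$. In particular it forces $\cov(\Me)=\aleph_1$.
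\end{theorem}

Adding random reals to a model of $\mfb=\mfc=\kappa$ gives all of this except $\non(\Null)=\kappa$. We replace the measure algebra by a ccc forcing whose conditions are products of finite sets, and which is itself built by a finite support iteration. The fast growing parameters come from creature forcing \cite{FGKS}. The idea of building a ccc forcing from generically added conditions goes back to Jensen \cite{Je} and Veli\v ckovi\'c \cite{Ve}.

\subsection{Boxes}

By recursion on $n$ we define integers $L_n,H_n$ and reals $\delta_n\in(0,1/2]$, starting with $\delta_0=1/2$. At step $n$ put
\[B_n=2^{1+\sum_{k<n}H_k},\qquad h_n=B_n^{n(n+2)}+1,\qquad N_n=h_nB_n^{nh_n}.\]
Choose $L_n\geq\max\{2,n(nN_n+1)\}$ larger than all earlier $L_k$, and put
\[\varepsilon_n=1/L_n,\qquad M_n=\prod_{k<n}H_k^{L_k},\qquad\gamma_n=\delta_n2^{-nM_n(n+M_n)}.\]
Then choose integers $t_n(0)>\dots>t_n(L_n)=2^{n+1}$ such that
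\begin{equation}\label{growth}
t_n(i)\geq2t^2\gamma_n^{-(t+1)^{L_n}}\qquad\text{where }t=t_n(i+1).
\end{equation}
Finally let $H_n=t_n(0)$ and $\delta_{n+1}=\gamma_n^{(H_n+1)^{L_n}}$.

\begin{definition}
For $X\subseteq\kappa$ let $\Omega_X=\prod_{(\alpha,n)\in X\times\omega}H_n$. We call $\alpha$ the \emph{column} and $n$ the \emph{row} of the entry $(\alpha,n)$.
\begin{enumerate}
\item A \emph{box} on $X$ is a function $S$ on $X\times\omega$ with $\emptyset\neq S(\alpha,n)\subseteq H_n$. Inclusion and intersection of boxes are entrywise.
\item $[S]\subseteq\Omega_X$ is the product of the sets $S(\alpha,n)$, and $[S]^*$ is the set of points of $\Omega_X$ which differ from a point of $[S]$ in finitely many entries.
\item $\loss S(\alpha,n)=i\varepsilon_n$ for the least $i\leq L_n$ with $|S(\alpha,n)|\geq t_n(i)$. If there is no such $i$, the loss is $\infty$.
\end{enumerate}
\end{definition}

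The next lemma says that any Borel function can be controlled at a tiny loss. Its averaging step is the one behind Erd\H os's box theorem \cite{Er}; see \cite{TT} for related results on long products.

\begin{lemma}\label{shrink}
Let $S$ be a box on a countable set $X$, and let $e:X\to\omega$ satisfy $\sum_{\alpha\in X}\varepsilon_{e(\alpha)}\leq1$. Suppose that $|S(\alpha,n)|=1$ for $n<e(\alpha)$ and $\loss S(\alpha,n)\leq1/2$ for $n\geq e(\alpha)$. For every Borel $F:\Omega_X\to\baire$ there is a box $T\subseteq S$ such that:
\begin{enumerate}
\item $\loss T(\alpha,n)\leq\loss S(\alpha,n)+\varepsilon_n$ for $n\geq e(\alpha)$;
\item the image of $[T]^*$ under $F$ is covered by countably many compact sets, each meeting $2^\omega$ in a null subset of $2^\omega$;
\item if $F$ does not depend on the column $\alpha\in X$, then $F(x)\neq^*x(\alpha,\cdot)$ for all $x\in[T]^*$.
\end{enumerate}
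\end{lemma}

\begin{proof}
We start with the averaging step. Let $s$ be a finite set with the uniform measure, let $Y$ be a probability space, and let $E\subseteq s\times Y$ have measure at least $\delta$, where $0<\delta\leq1/2$. If $|s|\geq2t^2\delta^{-t}$, then there is $s'\in[s]^t$ such that
\begin{equation}\label{average}
\{y\mid s'\times\{y\}\subseteq E\}\text{ has measure at least }\delta^{t+1}.
\end{equation}
Indeed, pick $t$ points of $s$ independently. By convexity the intersection of their sections has expected measure at least $\delta^t$, while a repetition occurs with probability at most $t^2/|s|\leq\delta^t/2$.

Give $[S]$ and its subproducts the product of the uniform measures. Let $\phi_l$, $l<\omega$, list the maps $\Omega_X\to\Omega_X$ which overwrite finitely many fixed entries by fixed values, and let $F_l=F\circ\phi_l$. If $F$ does not depend on the column $\alpha$, neither does $F_l$. So for $n\geq e(\alpha)$ the event $F_l(x)(n)=x(\alpha,n)$ has probability at most $2^{-n}$. By the Borel--Cantelli lemma and Lusin's theorem, there is a compact $C_0\subseteq[S]$ of measure at least $1/2$ on which every $F_l$ is continuous and $F_l(x)\neq^*x(\alpha,\cdot)$ for all $l$ and all such $\alpha$.

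We define $T$ row by row. Let $P_n$ be the product of the entries of $T$ in the rows below $n$. By the assumption on $e$, row $k$ of $S$ has at most $L_k$ entries which are not singletons, so $|P_n|\leq M_n$. Suppose we have a compact subset $C_n$ of the product of the rows $\geq n$ of $S$, of measure at least $\delta_n$, with $P_n\times C_n\subseteq C_0$. Partition the points $y\in C_n$ according to the parities of
\[F_l(z,y)(k)\qquad(l<n,\ z\in P_n,\ k<n+M_n).\]
The pieces are compact, and one of them, $C_n'$, has measure at least $\gamma_n$.

List the entries of row $n$ of $S$ which are not singletons as $s_0,\dots,s_{d-1}$, in order of nonincreasing loss. Let $i_p\varepsilon_n$ be the loss of $s_p$, and let $a_p=t_n(i_p+1)$. The $a_p$ are nondecreasing and $d\leq L_n$. Starting from $C'_n$, apply \eqref{average} successively to shrink each $s_p$ to a set of size $a_p$. Before step $p$ the remaining set has measure at least $\gamma_n^{(a_p+1)^p}$, so \eqref{growth} shows that $s_p$ is large enough. This defines row $n$ of $T$ in accordance with (1). It leaves a compact set $C_{n+1}$ of measure at least $\delta_{n+1}$ with $P_{n+1}\times C_{n+1}\subseteq P_n\times C'_n$.

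The compact sets $P_n\times C'_n$ decrease, and each $x\in[T]$ agrees below row $n$ with a point of the $n$th set. So $[T]$ is contained in all of them, and in $C_0$. Thus the image of $[T]$ under $F_l$ is compact. For every $n>l$, its intersection with $2^\omega$ has measure at most $M_n2^{-(n+M_n)}\leq2^{-n}$. Since $[T]^*$ is the union of the images of $[T]$ under the $\phi_l$, both (2) and (3) follow.
\end{proof}

Once the compact sets are fixed, (2) and (3) are $\mathbf\Pi^1_1$ statements, so they persist to forcing extensions.

\subsection{The Iteration}

Let $\langle X_\xi\mid\xi<\kappa\rangle$ list each countably infinite subset of $\kappa$ cofinally often. We define a finite support iteration $\langle\PP_\xi\mid\xi\leq\kappa\rangle$ whose $\xi$th iterand is the product of Hechler forcing with a forcing $\Am_\xi$. Stage $\xi$ produces a box $T_\xi$ on $X_\xi$, which we extend to $\kappa$ by $T_\xi(\alpha,n)=H_n$ for $\alpha\notin X_\xi$. We maintain:
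\begin{enumerate}
\item[(I)] the loss of $T_\xi$ tends to $0$ along every column;
\item[(II)] for $\eta<\xi$, we have $T_\xi\subseteq T_\eta$ at all but finitely many entries of $X_\xi\times\omega$.
\end{enumerate}
For finite $w$ let $T_w=\bigcap_{\eta\in w}T_\eta$, where $T_\emptyset$ is the full box. By (I) and (II), only finitely many entries of $T_w$ are empty, and its loss tends to $0$ along every column.

For $\xi\leq\kappa$, let $\QQ_\xi\in V^{\PP_\xi}$ be the set of boxes on $\kappa$ which differ in finitely many entries from some $T_w$ with $w\subseteq\xi$ finite, ordered by inclusion. Two members of $\QQ_\xi$ are compatible exactly when their intersection has no empty entry.

\begin{definition}
A condition in $\Am_\xi$ is a tuple $(S,e,n,q)$ such that:
\begin{enumerate}
\item $S$ is the restriction to $X_\xi\times\omega$ of a member of $\QQ_\xi$, $n<\omega$, and $q\in(0,1/2]$ is rational;
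\item $e$ is a finite partial function from $X_\xi$ to $n+1$ whose \emph{weight} $\sum_{\alpha\in\dom e}\varepsilon_{e(\alpha)}$ is less than $1$;
\item for $\alpha\in\dom e$, the entry $S(\alpha,k)$ is a singleton if $k<e(\alpha)$, has loss at most $1/2$ if $k\geq e(\alpha)$, and has loss at most $q$ if $k\geq n$.
\end{enumerate}
We let $(S',e',n',q')\leq(S,e,n,q)$ if $S'\subseteq S$, $e'\supseteq e$, $n'\geq n$, $q'\leq q$, and for all $\alpha\in\dom e$,
\[S'(\alpha,k)=S(\alpha,k)\text{ for }k<n,\qquad\loss S'(\alpha,k)\leq q\text{ for }k\geq n.\]
\end{definition}

Since losses tend to $0$, we can make $q$ as small as we like by increasing $n$. We can add any $\alpha\in X_\xi$ to $\dom e$, by giving it a large value and shrinking the entries below that value to singletons. For $\eta<\xi$ we can replace $S$ by $S\cap T_\eta$ outside a finite set of entries. So the intersection of the boxes in the generic filter and the union of its functions $e$ satisfy the hypotheses of Lemma \ref{shrink}.

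Let $T_\xi$ be given by that lemma for a Borel function $F_\xi:\Omega_{X_\xi}\to\baire$ coded in $V^{\PP_\xi}$, to be specified later by bookkeeping. The density arguments above give (I) and (II). Moreover,
\begin{equation}\label{promise}
(S,e,n,q)\text{ forces }T_\xi\subseteq S\text{ on }X_\xi\times\omega,\text{ and }\loss T_\xi\leq q+\varepsilon_n\text{ on }\dom e\times[n,\omega).
\end{equation}

\subsection{The Chain Condition}

The following lemma is the heart of the construction. Given a large finite number of conditions, we nest their boxes from some row $m$ on, and use the pigeonhole principle below row $m$. The nesting is affordable because $\varepsilon_m$ is tiny compared with the number of possibilities below row $m$.

\begin{lemma}\label{chain}
For every $\delta\leq\kappa$, and any choice of the $F_\xi$, the forcing $\PP_\delta*\dot\QQ_\delta$ is ccc.
\end{lemma}

\begin{proof}
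Let $(p_i,\dot Y_i)$, $i<\omega_1$, be conditions. Write $w_i=\dom p_i$, and let $(\dot S_{i,\xi},e_{i,\xi},n_{i,\xi},q_{i,\xi})$ be the $\Am_\xi$-part of $p_i(\xi)$. By extending the conditions, we may assume that there are finite $u_i\subseteq\kappa$ and $n_i<\omega$ such that:
\begin{enumerate}
\item[(D1)] for $\xi\in w_i$, the condition $p_i\hook\xi$ decides the Hechler stem and $e_{i,\xi},n_{i,\xi},q_{i,\xi}$, with $\dom e_{i,\xi}\subseteq u_i$ and $n_{i,\xi}\leq n_i$;
\item[(D2)] for $\xi\in w_i$, the condition $p_i\hook\xi$ forces $\dot S_{i,\xi}\supseteq T_{w_i\cap\xi}$ on $(X_\xi\times\omega)\setminus(u_i\times n_i)$;
\item[(D3)] $p_i$ forces $\dot Y_i\supseteq T_{w_i}$ outside $u_i\times n_i$.
\end{enumerate}
This is the usual induction on the largest coordinate. At that coordinate, decide the finite data, including a set $w'$ and the finitely many entries where the box differs from $T_{w'}$. Add $w'$ to the domain using trivial conditions, apply the induction hypothesis, and enlarge $u_i$ and $n_i$.

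Thin out so that the $w_i$ and the $u_i$ form $\Delta$-systems with roots $w$ and $u$, the sets $v_i=u_i\setminus u$ all have the same size $d$, and the data in (D1) do not depend on $i$ for $\xi\in w$. We may also assume that a single $m\geq2$ bounds all $n_i$, $|w_i|$ and $|u_i|$, that all $q_{i,\xi}\geq1/m$, and that all $e_{i,\xi}$ have weight less than $1-1/m$. Since each $X_\xi$ is countable, we can pass to an infinite subsequence such that
\begin{equation}\label{free}
v_j\cap X_\xi=\emptyset\quad\text{if }\xi\in w,\text{ or if }\xi\in w_i\text{ for some }i<j.
\end{equation}

Let $\Pi=\prod_{(l,k)\in d\times m}H_k$, so $|\Pi|\leq B_m^m$. Through the increasing enumeration of $v_i$, we regard a member of $\Pi$ as a function on $v_i\times m$. List the tree $\Pi^{<h_m}$ as $\sigma_0,\dots,\sigma_{N-1}$ in order of nondecreasing length, and note that $N\leq N_m$. For $i<j<N$, let $\pi_{ij}=\sigma_j(|\sigma_i|)$ if $\sigma_i\subsetneq\sigma_j$. Otherwise let $\pi_{ij}$ be constantly $0$. Define the \emph{mass} of $Z\subseteq N$ to be $\sum_{i\in Z}|\Pi|^{-|\sigma_i|}$. The mass of $N$ is $h_m$.

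\begin{claim}\label{tree}
If $Z$ has mass greater than $|\Pi|$ and $\pi\in\Pi$, then there are $i<j$ in $Z$ such that $\pi_{ij}=\pi$ and $\pi_{li}=\pi_{lj}$ for all $l<i$.
\end{claim}

\begin{proof}[Proof of Claim]
The cylinders in $\Pi^{h_m}$ determined by the sequences $\sigma_i{}^\frown\pi$, $i\in Z$, have total measure greater than $1$. So two of them meet, which gives $i<j$ in $Z$ with $\sigma_i{}^\frown\pi\subseteq\sigma_j$. For $l<i$ we have $|\sigma_l|\leq|\sigma_i|$ and $\sigma_l\neq\sigma_i$, so $\sigma_l\subsetneq\sigma_j$ if and only if $\sigma_l\subsetneq\sigma_i$.
\end{proof}

We will find two compatible conditions among the first $N$. Let $W=\bigcup_{i<N}w_i$ and $U=\bigcup_{i<N}u_i$. By the choice of $L_m$,
\begin{equation}\label{budget}
(|W|+1)\varepsilon_m\leq1/m\qquad\text{and}\qquad|U|\varepsilon_m\leq1/m.
\end{equation}
We go through $W\cup\{\delta\}$ in increasing order, strengthening a condition $p$, shrinking a set $Z\subseteq N$ and enlarging a set $W'$. On arrival at $\xi$ we will have $p\in\PP_\xi$, $W'\subseteq W\cap\xi$, and:
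\begin{enumerate}
\item[(a)] $p\leq p_i\hook\xi$ and $w_i\cap\xi\subseteq W'$ for all $i\in Z$;
\item[(b)] $p$ forces that $T_{W'}$ has no empty entry outside $U\times m$, and has loss at most $(|W'|+1)\varepsilon_m$ on $U\times[m,\omega)$;
\item[(c)] for $j\in Z$ and all $i<j$, the condition $p$ forces $\pi_{ij}(\alpha,k)\in T_{w_j\cap\xi}(\alpha,k)$ for $(\alpha,k)\in v_i\times m$.
\end{enumerate}
Start with $p$ trivial, $Z=N$ and $W'=\emptyset$.

Suppose we have arrived at $\xi\in W$. If $\xi\notin w_i$ for all $i\in Z$, do nothing. If $\xi\in w_j\setminus w$ for some $j\in Z$, this $j$ is unique, and we fix it. If $\xi\in w$, then $U\cap X_\xi=u\cap X_\xi$ by \eqref{free}. In this case strengthen $p$ in $\PP_\xi$ to decide each $\dot S_{i,\xi}$, $i\in Z$, on $(U\cap X_\xi)\times m$. There are at most $B_m^m$ possible values. Shrink $Z$ to a set on which the value is constant, keeping at least a fraction $B_m^{-m}$ of the mass, and fix any $j\in Z$.

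In the last two cases, let $\dot S$ name the following box on $X_\xi$.
\begin{itemize}
\item Outside $U\times m$ it equals $T_{W'}$.
\item On $\dom e_{j,\xi}\times m$ it equals $\dot S_{j,\xi}$.
\item At each remaining entry $(\alpha,k)$ it is a singleton contained in $\dot S_{j,\xi}(\alpha,k)$. If $\alpha\in v_i$ with $i<j$, this singleton is $\{\pi_{ij}(\alpha,k)\}$, which is allowed by (c) and (D2).
\end{itemize}
Extend $e_{j,\xi}$ to a function $e$ on $U\cap X_\xi$ by giving the new columns the value $m$, and let $q=(|W'|+1)\varepsilon_m$. By \eqref{budget}, the weight of $e$ is less than $1$ and $q\leq1/m$. So by (b), $p$ forces $(\dot S,e,m,q)\in\Am_\xi$.

This condition extends the $\Am_\xi$-part of $p_i(\xi)$ for every $i\in Z$ with $\xi\in w_i$. Indeed, inside $U\times m$ the boxes $\dot S_{i,\xi}$ and $\dot S_{j,\xi}$ agree. Outside it we have $\dot S\subseteq\dot S_{i,\xi}$ by (a) and (D2). The requirement on losses holds because $\dot S=\dot S_{i,\xi}$ on $\dom e_{i,\xi}\times m$ and $q\leq q_{i,\xi}$.

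Append this condition to $p$ at $\xi$, together with a common extension of the relevant Hechler conditions, which have the same stem. Add $\xi$ to $W'$. Then (a) persists. By \eqref{promise}, outside $U\times m$ the new $T_{W'}$ equals $T_\xi$ on $X_\xi\times\omega$ and is unchanged elsewhere, so (b) persists. Clause (c) persists by \eqref{free} if $\xi\in w$, and by the choice of the singletons otherwise.

On arrival at $\delta$, strengthen $p$ to decide $\min\dot Y_i(\alpha,k)$ for all $i\in Z$ and $(\alpha,k)\in u_i\times m$. Shrink $Z$ once more, keeping at least a fraction $B_m^{-m}$ of the mass, so that these values agree on $u\times m$ and give the same $\pi\in\Pi$ on $v_i\times m$. We have shrunk $Z$ at most $m+1$ times, so its mass is at least $h_mB_m^{-m(m+1)}>|\Pi|$. Let $i<j$ be given by Claim \ref{tree}. Then $p$ forces that $\dot Y_i$ and $\dot Y_j$ meet at every entry:
\begin{itemize}
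\item outside $U\times m$, both contain $T_{W'}$ by (a) and (D3), and (b) applies;
\item on $u\times m$ they have the same minima;
\item on $v_l\times m$ with $l<i$, both contain the values of $\pi_{li}=\pi_{lj}$, by (c) and (D3);
\item on $v_i\times m$, both contain the values of $\pi=\pi_{ij}$;
\item on $v_l\times m$ with $l>i$, the box $\dot Y_i$ is full, by \eqref{free} and (D3).
\end{itemize}
So $(p_i,\dot Y_i)$ and $(p_j,\dot Y_j)$ are compatible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ccc}]
By Lemma \ref{chain} and $\kappa^{\aleph_0}=\kappa$, each $\PP_\xi$ has a dense subset of size at most $\kappa$. By standard bookkeeping we can arrange that every pair $(X,F)$, with $X\in V$ a countably infinite subset of $\kappa$ and $F:\Omega_X\to\baire$ a Borel function coded in $V_1=V^{\PP_\kappa}$, occurs as some $(X_\xi,F_\xi)$. Our forcing is $\PP_\kappa*\dot\QQ_\kappa$. It is ccc, has a dense subset of size $\kappa$, and forces $\mfc\leq\kappa$.

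Let $K\subseteq\QQ_\kappa$ be generic over $V_1$. Any entry of a condition can be shrunk to a singleton, so there is a unique $r\in\Omega_\kappa$ lying in $[Y]$ for all $Y\in K$. Put $r_\alpha=r(\alpha,\cdot)$. Incompatible conditions are disjoint at some entry, so $K=\{Y\in\QQ_\kappa\mid r\in[Y]\}$. By density, $r\hook(X_\xi\times\omega)\in[T_\xi]^*$ for every $\xi$.

Each condition in $\QQ_\kappa$ is full outside countably many columns. By the ccc, every real $y\in V_1[K]$ therefore has the form $F(r\hook(X\times\omega))$ for a pair $(X,F)$ as above. For $\alpha\notin X$, regard $F$ as a function on $\Omega_{X\cup\{\alpha\}}$. Lemma \ref{shrink}(3), at the stage which treats this function, gives $y\neq^*r_\alpha$. By Lemma \ref{shrink}(2), $y$ also lies in a compact set which is coded in $V_1$ and meets $2^\omega$ in a null set.

Thus any fewer than $\kappa$ reals of $V_1[K]$ are covered by fewer than $\kappa$ such compact sets. Since $\kappa$ is regular, these are all coded in one $V^{\PP_\xi}$ with $\xi<\kappa$. The next Hechler real bounds them, so $\mfb=\kappa$. A Cohen real over $V^{\PP_\xi}$ gives a generic sequence of clopen sets $C_k\subseteq2^\omega$ of measure at most $2^{-k}$. Every closed null subset of $2^\omega$ coded in $V^{\PP_\xi}$ is contained in infinitely many $C_k$, and hence in the null set $\limsup_kC_k$. So $\non(\Null)=\kappa$.
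\end{proof}

\section{Consistency Results}

\subsection{The Main Model}

We now put the two forcings together.

\begin{theorem}\label{model}
Let $\kappa$ be supercompact and let $\theta$ be regular with $\kappa<\theta\leq2^\kappa$. There is an extension, preserving the value of $2^\kappa$ and all cardinals $\geq\kappa$, in which $\mfb=\mfc=\kappa$ and, for every $\I\in\{\Null,\Me,\Kb\}$:
\begin{enumerate}
\item $\mfb(\leq^*_\I)=\mfd(\leq^*_\I)=\theta$;
\item $\mfd(\neq^*_\I)=\kappa^+$ and $\mfb(\neq^*_\I)=2^\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{ccc} over the model of Theorem \ref{radin}. By the ccc, each new function $\kappa\to\kappa$ is pointwise below an old one, and each new sequence $S$ as in Theorem \ref{radin}(2) is pointwise contained in an old one. So clauses (1) and (2) of that theorem remain true. In the final model $\mfb=\non(\I)=\mfc=\kappa$ for all three ideals. Fact \ref{tools}(2) gives
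\[\theta=\mfb_\kappa\leq\mfb(\leq^*_\I)\leq\mfd(\leq^*_\I)\leq\mfd_\kappa=\theta,\]
which is (1).

For (2), list the reals without repetition as $y_\nu$, $\nu<\kappa$, and let $\alpha(\nu)$ be the least member of $O$ above $\nu$. Define
\[g_x(y_\nu)=r_{h_x(\alpha(\nu))}.\]
Given $f:\baire\to\baire$ and $\alpha\in O$, let $S(\alpha)$ be the set of $\beta$ such that $r_\beta$ is infinitely often equal to $f(y_\nu)$ for some $\nu<\alpha$. By Theorem \ref{ccc}, $|S(\alpha)|\leq|\alpha|$. So for all but at most $\kappa$ many $x$, we have $f(y_\nu)\neq^*g_x(y_\nu)$ for all large $\nu$. Since $\non(\I)=\kappa$, this implies $f\neq^*_\I g_x$.

It follows that any $\kappa^+$ indices $x$ give a $\neq^*_\I$-dominating family, and that any family of fewer than $2^\kappa$ functions is $\neq^*_\I$-bounded by some $g_x$. As $\mfd(\neq^*_\I)>\mfc$ and $\mfb(\neq^*_\I)\leq2^{\mfc}$, this proves (2).
\end{proof}

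\begin{proof}[Proof of Main Theorem \ref{mainB}]
By Laver's indestructibility theorem \cite{La78}, we may assume that $\kappa$ is supercompact and $2^\kappa\geq\kappa^{+++}$. Theorem \ref{model} with $\theta=\kappa^{++}$ gives the required model.

Now suppose that $\mathfrak x\leq\mathfrak y$ does not follow from Theorem \ref{known} and Main Theorem \ref{mainA}. If both cardinals are bounding numbers, it is consistently false by \cite[Main Theorem 1.1]{BS}. If both are dominating numbers, it fails in the model of $\mfd(\neq^*_\I)<\mfd(\leq^*_\I)<\mfd(\in^*_\I)$ from \cite[Theorem 6.1]{BS}. If $\mathfrak x$ is a dominating and $\mathfrak y$ a bounding number, it fails in the iterated Sacks model, where all nine bounding numbers equal $\mfc$ \cite[Section 4.3]{BS}. In the remaining case the inequality is equivalent to one of
\[\mfb(\leq^*_\I)\leq\mfd(\neq^*_\I),\qquad\mfb(\neq^*_\I)\leq\mfd(\neq^*_\I),\qquad\mfb(\neq^*_\I)\leq\mfd(\leq^*_\I),\]
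and all of these fail in our model.
\end{proof}

In the same model Lemma \ref{dupper} gives $\mfd(\neq^*_\I)<\mfd(\leq^*_\I)\leq\mfd^{\mfc}_\mu$ for every regular $\mu\leq\mfc$. So Main Theorem \ref{mainC} has no analogue for $\neq^*$.

\subsection{The Laver Model}

The following answers Questions 2 and 3 of \cite{BS}. The use of limits along the successors of a node comes from Laver \cite{La76}.

\begin{theorem}
In the Laver model there are meager sets $A_\alpha$, $\alpha<\omega_2$, such that each real lies in all but countably many of them. Hence $\mfb(\in^*_\Me)=\aleph_3$.
\end{theorem}

\begin{proof}
We may work in $2^\omega$. Let $W_\alpha$ be the model at stage $\alpha$ of the iteration. Choose $x_\alpha\in2^\omega\cap W_{\alpha+1}\setminus W_\alpha$, and an increasing $f_\alpha\in W_{\alpha+2}$ with $f_\alpha(n)>n$ which is dominating over $W_{\alpha+1}$. Let $A_\alpha$ be the meager set of $y$ which, for almost all $n$, differ from $x_\alpha$ somewhere in $[n,f_\alpha^4(n))$. Here exponents denote iteration. It suffices to show that for every $y$ and every $\beta<\omega_2$ of cofinality $\omega_1$, we have $y\in A_\alpha$ for all large $\alpha<\beta$.

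Let $\ell$ be the increasing Laver real added over $W_\beta$. By the Laver property there is a sequence $\langle z_k\mid k<\omega\rangle\in W_{\beta+1}$ with $z_k\in(2^{\ell(k+1)})^{2^k}$ such that $y\hook\ell(k+1)$ is a component of $z_k$. Pad the components with zeros to make them members of $2^\omega$. By pure decision, fusion and compactness, the generic filter contains a Laver tree $T\in W_\beta$ with the following properties above its stem. Each node $s$ of length $k+2$ decides $z_k$, say as $z_s$. For each node $s$ of length $k+1$, the tuples $z_{s^\frown i}$ converge to a tuple $z^*_s$ as $i\to\infty$.

Let $Y_m$ be the finite set of components of the $z_s^*$ with $\max s<m$. Choose $g(m)$ so that, for these $s$ and all successors $i\geq g(m)$, the components of $z_{s^\frown i}$ and $z^*_s$ agree below $m$. Then, for large $k$,
\begin{equation}\label{laver}
\ell(k)<m\leq m'\text{ and }g(m')\leq\ell(k+1)\ \Longrightarrow\ y\hook m'\in\{y'\hook m'\mid y'\in Y_m\}.
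\end{equation}
For all large $\alpha<\beta$, both $g$ and $\langle Y_m\mid m<\omega\rangle$ belong to $W_\alpha$. Fix such an $\alpha$ and write $f=f_\alpha$. For large $m$, we have $g(m)\leq f(m)$, and $x_\alpha$ differs from every member of $Y_m$ somewhere in $[m,f(m))$. By genericity of $\ell$, for large $n$ the interval $[n,f^4(n))$ contains at most one value of $\ell$. So $[m,f^2(m))$ contains none for some $m\in\{n,f^2(n)\}$. By \eqref{laver} with $m'=f(m)$, the reals $y$ and $x_\alpha$ differ in $[m,f(m))$. Hence $y\in A_\alpha$.

Finally, as in \cite[Lemma 3.5]{BS}, functions $F_\alpha$, $\alpha<\omega_2$, are $\in^*_\Me$-bounded by assigning to $y$ a slalom which captures the countably many $F_\alpha(y)$ with $y\notin A_\alpha$. Since $2^{\mfc}=\aleph_3$, we get $\mfb(\in^*_\Me)=\aleph_3$.
\end{proof}

\section{Conclusion and Open Questions}

The comparison of the bounding numbers with one another is now complete without any large cardinal assumption. For their comparison with the dominating numbers we used a supercompact cardinal, whereas Theorem \ref{necessary} only shows that an inaccessible is needed.

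\begin{question}
What is the consistency strength of $\mfd(\neq^*_\I)<\mfb(\leq^*_\I)$?
\end{question}

Theorem \ref{necessary} does not apply to the other strict inequality in our model.

\begin{question}
Is $\mfd(\leq^*_\I)<\mfb(\neq^*_\I)$ consistent relative to $\ZFC$ alone?
\end{question}

\end{document}
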